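\documentclass[11pt,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fix}{\textsf{Fixed}}
\newcommand{\Desc}{\textsf{Descend}}

\begin{document}

\title{The Coase Conjecture for Repeated Sales\\ with a Continuum of Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A seller without commitment power posts a price each round to one buyer, whose private value never changes and is at least $\ell>0$. The classical prediction is that over a long horizon she earns only $\ell$ per round. This has been proved for finitely many values, and in the infinite-horizon game for a narrow class of threshold equilibria. We prove it for general value distributions, with no restriction on the form of the buyer's strategy.

Our one requirement on equilibrium is that the seller's continuation revenue never falls below $\ell$ per round. This holds in every Markov equilibrium of the finite-horizon game, and in every equilibrium with undominated prices. We show that this floor on revenue is also a ceiling. For every horizon and discount factor, the seller's total revenue exceeds that of always selling at $\ell$ by at most $\ell(e^{H/\ell}-1)$, where $H=\int_\ell^\infty\ln(1/F(v))\,dv$. The exponential dependence on $H$ is unavoidable. We also give a necessary and sufficient condition on $F$ for revenue per round to converge to $\ell$. Finally, we allow the buyer to be naive (myopic) with probability $1-\mu$. Revenue per round then converges to $\mu\ell+(1-\mu)\E[v\mid\text{naive}]$, uniformly in $\mu$. To first order, naive buyers do not help a patient seller extract anything more from sophisticated ones.
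\end{abstract}

\section{Introduction}
\label{sec:intro}

A seller who meets the same customer many times can use each purchase decision to set the next price. A forward-looking customer knows this, and may refuse a good offer today to avoid a worse one tomorrow. The model of Hart and Tirole~\cite{ht88} isolates this conflict. A fresh unit of a good is offered every round, the buyer's value is private and fixed, and the seller cannot commit to future prices.

The best-known message of this model is a version of the Coase conjecture~\cite{coase}: in a long relationship, the seller is held to the lowest possible value. The theorems behind this message are narrower than the message itself. Hart and Tirole treat two values. Schmidt~\cite{s93} treats finitely many, under a Markov restriction. Immorlica, Lucier, Pountourakis and Taggart~\cite{ilpt17} treat continuous distributions in the infinite-horizon game, for equilibria that are Markov, use undominated prices, and have the buyer play threshold strategies. To our knowledge, no comparable result is known for the finite-horizon game with a value uniform on $[1,10]$.

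The obstacle is that buyers need not sort themselves by value. A low type may accept a price that a high type rejects, so the seller's beliefs can be complicated reweightings of the prior. This cannot simply be assumed away. Devanur, Peres and Sivan~\cite{dps19} show that for atomless distributions on $[0,h]$, finite games with more than two rounds have no pure threshold equilibrium.

Patel, Pountourakis and Taggart~\cite{ppt25} recently questioned whether the prediction is robust. They add naive buyers, who accept any price up to their value. For a family of infinite-horizon equilibria, they show that the seller earns a fraction of her commitment revenue however rare the naive buyers are. That fraction vanishes as the discount factor tends to one, so their work leaves open what a patient seller earns.

This paper determines the patient seller's revenue, with and without naive buyers, when the lowest value is positive. The answer comes from one principle: a seller who can always count on the lowest value gets almost nothing more.

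\subsection{Model and Contributions}

The game lasts $T\le\infty$ rounds with a common discount factor $\delta\le1$. Its \emph{effective length} is $W=\sum_{t=1}^T\delta^{t-1}$. The buyer is sophisticated with probability $\mu$. In that case his value has distribution $F$, whose lowest support point is $\ell>0$. We call a perfect Bayesian equilibrium (PBE) a \emph{baseline equilibrium} if, after every history, the seller's continuation revenue is at least $\ell$ per remaining round.

This is a weak requirement. It holds in every Markov PBE of the finite-horizon game. At any horizon, it holds in every PBE where the seller never prices below all the values she considers possible (Proposition~\ref{prop:refine}). It allows mixed, non-threshold and history-dependent strategies.

\paragraph{Results: Sophisticated Buyers.}
Let $\mu=1$ and $H=\int_\ell^\infty\ln(1/F(v))\,dv$. Our main result (Theorem~\ref{thm:main}) is that every baseline equilibrium satisfies
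\[
\ell W\;\le\;\Rev\;\le\;\ell W+\ell\big(e^{H/\ell}-1\big).
\]
The last term depends on neither $T$ nor $\delta$. It is finite if $F$ has an atom at $\ell$, or if $F(\ell+u)$ is at least a power of $u$ for small $u$. For the uniform distribution on $[\ell,h]$, we have $H=h-\ell$. The expected discounted number of rounds without a sale is also bounded by a constant. On a family of two-point distributions, the additive term is asymptotically tight within a factor of four.

When $H$ is infinite, we identify exactly where the prediction breaks. Revenue per round converges to $\ell$ across all baseline equilibria if and only if an explicit integral of the lower tail of $F$ diverges (Theorem~\ref{thm:exact}). Failure requires an extremely thin tail. For $F(\ell+u)=e^{c-c/u}$, it occurs exactly when $c>\ell$.

\paragraph{Results: Heterogeneous Buyers.}
Under the same integral condition, every baseline equilibrium with naive buyers has revenue
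\[
\big(\mu\ell+(1-\mu)\,\E[v\mid\text{naive}]\big)\,W+o(W),
\]
uniformly in $\mu$ (Theorem~\ref{thm:naive}). The error is $O(\log W\log\log W)$ when $F$ has a density bounded below near $\ell$, and $O(1)$ for finite supports. So the seller takes nearly the whole value of a naive buyer and about $\ell$ per round from a sophisticated one. In particular, long-run revenue is continuous as naive buyers disappear.

\paragraph{Technique.}
We do not characterize equilibrium beliefs. Instead we show that every equilibrium can be \emph{sorted} (Lemma~\ref{lem:sort}). Rank the buyers by value, and consider the lowest $q$ of them. This group may never be the seller's posterior. Nevertheless it obeys, up to one round of slack, the revenue floor that would apply if all higher types had been skimmed off. These inequalities, one for each $q$, integrate to the revenue bound.

\paragraph{Scope.}
Our upper bounds hold for any set of allowed prices, with constants that do not depend on that set. (With naive buyers, the set must contain a specified finite grid.) We prove that baseline equilibria exist for every distribution and horizon when prices lie in a finite set containing $\ell$, however fine (Theorem~\ref{thm:exists}). We do not prove existence in general for a continuum of prices. Neither $\ell>0$ nor the baseline requirement can be dropped from our theorems (Section~\ref{sec:discussion}).

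\subsection{Related Work}

The closest results are those of Hart and Tirole~\cite{ht88}, Schmidt~\cite{s93}, and Immorlica et al.~\cite{ilpt17}. Within their settings they describe the equilibrium price path, which we do not. We bound payoffs, but we need neither finitely many types nor threshold strategies. Our baseline requirement is adapted from the ``revenue above baseline'' property of Patel et al.~\cite{ppt25}, and Section~\ref{sec:prelims} explains the difference.

Laffont and Tirole~\cite{lt88} showed that the ratchet effect can force non-monotone equilibria with a continuum of types, even with two periods. Later work with long horizons has mostly used two types, as in Gerardi and Maestri~\cite{gm20}. Banchio and Yang~\cite{by21} allow a continuum of evolving values and bound revenue by that of prices posted in advance. Reputation arguments such as that of Atakan and Ekmekci~\cite{ae12} work by induction on the posterior probability of a single type. Whitmeyer~\cite{w26} uses such an induction, together with a revenue floor like ours, for a seller of many durable goods with binary values. These inductions need an atom, and our argument does not.

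For a single durable good sold by posted prices, high types always buy first. Fudenberg, Levine and Tirole~\cite{flt85} and Gul, Sonnenschein and Wilson~\cite{gsw86} use this fact to prove the Coase conjecture for $\ell>0$ under conditions on the lower tail. The sorting lemma is our substitute for it.

Several ingredients are borrowed. Replacing the seller's incentives by a floor on her continuation payoff follows Ausubel and Deneckere~\cite{ad89} and Liu et al.~\cite{lmsz19}. Treating the two players' randomizations in alternating steps is in the spirit of the bi-martingales of Aumann and Hart~\cite{ah86}. Our examples combine the descending prices of~\cite{ad89} with the no-learning equilibrium of~\cite{dps19,ilpt17}. The link between repeated sales and durable goods is developed in~\cite{dps19}. Against naive buyers, our seller runs the search of Kleinberg and Leighton~\cite{kl03}.

\section{Notation and Preliminaries}
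\label{sec:prelims}

\paragraph{Game Description.}
The buyer is sophisticated with probability $\mu\in(0,1]$ and naive otherwise. His value $v$ is drawn once, from $F$ in the first case and from $F^N$ in the second. The smallest support point of $F$ is $\ell>0$. All values lie in $[\ell,h]$, where $h>\ell$ is the largest value in the support of the prior.

In round $t$, the seller posts a price $p_t$ from a set $\mathcal P\subseteq[0,\infty)$, and the buyer makes a decision $D_t\in\{0,1\}$. Unless we say otherwise, $\mathcal P=[0,\infty)$. With $w_t=\delta^{t-1}$, the seller receives $\sum_t w_tp_tD_t$ and the buyer receives $\sum_tw_t(v-p_t)D_t$. A naive buyer accepts exactly when $p_t\le v$. Let $W_t=\sum_{r=t}^Tw_r$, and assume that $W=W_1$ is finite. All continuation payoffs are measured in round-$1$ units.

\paragraph{Histories.}
A round-$t$ \emph{seller history} $\eta$ lists the prices and decisions of the earlier rounds. A round-$t$ \emph{buyer history} $(\eta,p)$ also lists the current price. Both are public.

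\paragraph{Equilibrium.}
A PBE consists of behavior strategies and, at each history, a belief for the seller on the support of the prior. All of these are Borel measurable. The seller's own price does not change her belief. She updates by Bayes' rule whenever the buyer's decision has positive probability under her current belief. After every history, the seller and each sophisticated type best respond.

\paragraph{Baseline Equilibria.}
A baseline equilibrium is a PBE with the following property.

\begin{property}[Baseline]\label{prop:base}
After every round-$t$ seller history, the seller's expected continuation revenue is at least $\ell W_t$.
\end{property}

The corresponding property in~\cite{ppt25} uses the lowest naive value that is still possible, which is at least $\ell$. It applies only while some naive type is possible. Ours asks for less at those histories, but it also applies once naive types have been ruled out. Neither property implies the other.

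Two familiar refinements imply Property~\ref{prop:base}. A PBE has \emph{undominated prices} if, at every seller history, the price is almost surely at least the smallest value in the support of the current belief. This is half of one of the three refinements in~\cite{ilpt17}. A PBE is \emph{Markov} if the seller's continuation revenue depends only on the round and her belief. This holds in particular when strategies depend on past rounds only through those two things.

\begin{proposition}\label{prop:refine}
Every PBE with undominated prices is a baseline equilibrium. If $T<\infty$, every Markov PBE has undominated prices.
\end{proposition}

\begin{theorem}\label{thm:exists}
If $\mathcal P$ is finite and contains $\ell$, a baseline equilibrium exists for all $F$, $F^N$, $\mu$, $T$ and $\delta$.
\end{theorem}

The proofs are in Appendices~\ref{app:refine} and~\ref{app:exists}.

\paragraph{Quantiles.}
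All quantile functions are right-continuous. For $q\in(0,1)$, let $v(q)=\inf\{u:F(u)>q\}$ and $y(q)=v(q)-\ell$. Then $y$ is nondecreasing and $y(0+)=0$. By Fubini's theorem,
\[
H=\int_\ell^h\ln\frac1{F(u)}\,du=\int_0^1\frac{y(q)}q\,dq .
\]
We also use the functions
\[
\varphi(q)=\exp\Big(-\frac1\ell\int_q^1\frac{y(a)}a\,da\Big),\qquad
J(q)=\int_q^1\frac{\varphi(a)}a\,da .
\]
Note that $\varphi(1)=1$, $\varphi(0+)=e^{-H/\ell}$, and $\varphi'(q)=y(q)\varphi(q)/(\ell q)$ almost everywhere. If $H<\infty$, then $J(0)=\infty$.

\section{Warmup: Descending Prices}
\label{sec:warmup}

We begin with equilibria in which buyers do sort themselves by value. They suggest the inequality that we later prove in general, and they supply our lower bounds. In this section $\mu=1$, $T=\infty$ and $\delta\ge1/2$.

Fix quantiles $0=q_0<q_1<\dots<q_{n+1}=1$, and let group $j$ consist of the buyers with quantile in $[q_j,q_{j+1})$. The seller will offer falling prices $c_n,c_{n-1},\dots,c_0$. Group $j$ accepts $c_j$ and pays it forever after. Define
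\[
x_j=\delta^{-j},\qquad \Delta_j=x_j-x_{j-1},\qquad
P_j=\sum_{i=1}^jy(q_i)\Delta_i,\qquad m_j=\ell x_j+P_j,\qquad c_j=\frac{m_j}{x_j}.
\]
Up to the common factor $\delta^nW$, group $j$ receives $x_j$ discounted units and pays $m_j$. The prices make type $v(q_j)$ indifferent between groups $j$ and $j-1$.

When groups $0,\dots,j$ remain, the seller's revenue above the baseline is proportional to
\begin{equation}\label{eq:Z}
Z_j=\sum_{i=0}^j(q_{i+1}-q_i)\,m_i-\ell\,q_{j+1}x_j .
\end{equation}
We have $Z_0=0$, and
\begin{equation}\label{eq:Zstep}
Z_j-Z_{j-1}=(q_{j+1}-q_j)P_j-\ell q_j\Delta_j .
\end{equation}

\begin{lemma}\label{lem:descend}
If $Z_j\ge0$ for all $j\le n$, there is a baseline equilibrium with revenue $(\ell+\delta^nZ_n)W$.
\end{lemma}

Appendix~\ref{app:descend} gives the full strategies. The condition $Z_j\ge0$ has a reading that does not mention time: \emph{the lowest $q$ of the buyers pay, on average, at least $\ell$ times the quantity received by the highest of them.} Here it holds because each such group is at some point the seller's posterior. The next section shows that it holds, up to one unit, even when no such group ever is.

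\section{Sophisticated Buyers: General Analysis}
\label{sec:general}

Section~\ref{sec:sort} proves the sorting lemma, Section~\ref{sec:integrate} integrates it, and Section~\ref{sec:main} gives the main results. We prove the two lemmas for general $\mu$ and with an error term, so that we can reuse them in Section~\ref{sec:naive}. They hold for any price set $\mathcal P$.

\subsection{Sorting an Equilibrium}
\label{sec:sort}

Fix a PBE and a round-$t$ history $\eta$ of either kind. For each real $v$, let $U_\eta(v)$ be the highest continuation utility that a buyer with value $v$ can get against the seller's strategy. This function is nonnegative, nondecreasing and convex. Write $\partial U_\eta(v)$ for its set of subgradients and $U_\eta^*(x)=\sup_v\,(vx-U_\eta(v))$ for its conjugate. If $x\in\partial U_\eta(v)$, then $U^*_\eta(x)=vx-U_\eta(v)$. Thus $U_\eta^*(x)$ is the payment that goes with quantity $x$.

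Let $s_\eta$ be the probability that the seller assigns to a sophisticated buyer. When $s_\eta>0$, condition her belief on that event. Let $v_\eta$ be the resulting quantile function of the value. Let $X_\eta$ and $M_\eta$ be the resulting expected discounted purchases and payments from $\eta$ on.

\begin{definition}
A PBE has \emph{shortfall at most $\rho\ge0$} if $s_\eta(M_\eta-\ell W_t)\ge-\rho$ at every round-$t$ seller history with $s_\eta>0$.
\end{definition}

When $\mu=1$, a baseline equilibrium has shortfall at most $0$.

\begin{lemma}[Sorting]\label{lem:sort}
Suppose a PBE has shortfall at most $\rho$, and let $\eta$ be a round-$t$ history with $s_\eta>0$. There is a nondecreasing right-continuous function $x:(0,1)\to[0,W_t]$ such that, with $m(q)=U_\eta^*(x(q))$:
\begin{enumerate}
\item[(a)] $x(q)\in\partial U_\eta(v_\eta(q))$ for all $q$;
\item[(b)] $\int_0^1x=X_\eta$ and $\int_0^1m=M_\eta$;
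\item[(c)] for all $q\in(0,1)$,
\[
\int_0^q\big(m(a)+U_\eta(\ell)\big)\,da\;\ge\;\ell q\,\big(x(q)-1\big)-\frac{\rho}{s_\eta}.
\]
\end{enumerate}
\end{lemma}

Condition (c) can be read in two ways. For a fixed \emph{quantile} it is linear in the buyer's payoffs, so it survives the seller's randomization. For a fixed \emph{quantity} it is linear in the population, so it survives any split of the buyers between accepting and rejecting. The proof alternates between these readings.

\begin{proof}
We first record a fact about a convex function $U$ and bounded random variables $V,Y$ with $Y\in\partial U(V)$ almost surely. Their quantile functions $v,x$ satisfy
\begin{equation}\label{eq:fact}
x(q)\in\partial U(v(q))\quad\text{for all }q\in(0,1).
\end{equation}
Indeed, $U'_-(V)\le Y\le U'_+(V)$, and quantile functions respect this order. The quantile function of $U'_\pm(V)$ is the right-continuous version of the nondecreasing function $U'_\pm\circ v$. For $U'_+$ this is $U'_+\circ v$ itself, and for $U'_-$ it is at least $U'_-\circ v$.

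We now construct $x$ by backward induction. Since $W<\infty$, we have $W_t\le1$ after finitely many rounds, even if $T=\infty$. Each step takes a quantile function or an integral, so $x$ is jointly measurable in the history and $q$.

\smallskip\noindent\emph{Base case: a seller history $\eta$ with $W_t\le1$.}
Let $\xi(v)$ be the expected discounted purchases of sophisticated type $v$. A buyer with any other value can copy this type's strategy, so $\xi(v)\in\partial U_\eta(v)$, and type $v$ pays $U^*_\eta(\xi(v))$. Let $x$ be the quantile function of $\xi(V)$, where $V$ has quantile function $v_\eta$. Then (b) holds, and (a) follows from \eqref{eq:fact}. In (c), the integrand is at least $\ell x(a)\ge0$ by the definition of $U^*_\eta$, while the right side is at most $0$.

\smallskip\noindent\emph{The seller's move.}
Let $\eta$ be a seller history, and let $x_p,m_p$ be the functions at $(\eta,p)$. Write $\E_p$ for expectation over the seller's price. The price does not change her belief, so $s_\eta$ and $v_\eta$ are the same for all $p$. Also $U_\eta=\E_pU_{(\eta,p)}$. Put $x(q)=\E_px_p(q)$. This function is nondecreasing, and it is right-continuous by dominated convergence. Averaging the subgradient inequalities gives (a). Hence
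\[
m(q)=v_\eta(q)x(q)-U_\eta(v_\eta(q))=\E_pm_p(q).
\]
So (b) and (c) follow by averaging over $p$.

\smallskip\noindent\emph{The buyer's move.}
Let $\eta$ be a round-$t$ buyer history with current price $p$. Write $U=U_\eta$, $s=s_\eta$ and $w=w_t\le1$. Use the subscript $d\in\{0,1\}$ for the seller history that follows decision $d$. Then
\begin{equation}\label{eq:bellman}
U(v)=\max_{d\in\{0,1\}}\big\{wd(v-p)+U_d(v)\big\}.
\end{equation}
Let $\alpha_d$ be the probability of $d$ for a sophisticated buyer, and let $\beta_d$ be its overall probability. Sums over $d$ below omit any decision with $\alpha_d=0$. For the remaining decisions, Bayes' rule gives $s\alpha_d=\beta_ds_d$. Hence $s_d>0$, and the induction provides $x_d$ and $m_d$.

Draw $D=d$ with probability $\alpha_d$, and independently draw $Q$ uniformly from $(0,1)$. Set
\[
V=v_D(Q),\qquad Y=x_D(Q)+wD\in[0,W_t].
\]
The pair $(V,D)$ is distributed as the sophisticated buyer's value and decision. So $D$ almost surely attains the maximum in \eqref{eq:bellman} at $V$. A subgradient of a function attaining a maximum is a subgradient of the maximum. Therefore, almost surely,
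\[
Y\in\partial U(V)\qquad\text{and}\qquad U^*(Y)=VY-U(V)=m_D(Q)+wDp .
\]
Let $x$ be the quantile function of $Y$. Then (b) holds, and (a) follows from \eqref{eq:fact}.

To prove (c), fix $q$ and let $k=x(q)$, so that $\Pr[Y<k]\le q\le\Pr[Y\le k]$. We can therefore choose numbers $z_d$ with
\[
\Pr[Y<k\mid D=d]\le z_d\le\Pr[Y\le k\mid D=d]\qquad\text{and}\qquad\sum_d\alpha_dz_d=q .
\]
The event $\{Q<z_D\}$ has probability $q$. Since each $x_d$ is nondecreasing, this event contains $\{Y<k\}$ and is contained in $\{Y\le k\}$, up to null sets. It thus selects the lowest $q$ of the distribution of $Y$, and
\begin{equation}\label{eq:split}
\int_0^qm(a)\,da=\sum_d\alpha_d\int_0^{z_d}\big(m_d(a)+wdp\big)\,da .
\end{equation}
We claim that for each $d$,
\begin{equation}\label{eq:child}
\int_0^{z_d}\big(m_d(a)+U_d(\ell)\big)\,da\;\ge\;\ell z_d\,(k-wd-1)-\frac\rho{s_d}.
\end{equation}
There are three cases.
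\begin{itemize}
\item If $z_d=0$, the claim is trivial.
\item If $0<z_d<1$, then $x_d(a)+wd\ge k$ for all $a>z_d$. By right-continuity, $x_d(z_d)\ge k-wd$. The claim follows from (c) at the next history.
\item If $z_d=1$, the left side is at least $M_d$. By the shortfall assumption, $M_d\ge\ell W_{t+1}-\rho/s_d$. The claim follows because $W_{t+1}=W_t-w\ge k-1$.
\end{itemize}
By \eqref{eq:bellman}, $wdp+U(\ell)\ge U_d(\ell)+wd\ell$. So \eqref{eq:child} gives
\[
\int_0^{z_d}\big(m_d(a)+wdp+U(\ell)\big)\,da\;\ge\;\ell z_d\,(k-1)-\frac\rho{s_d}.
\]
Multiply by $\alpha_d$ and sum. Using \eqref{eq:split} and $\sum_d\alpha_d/s_d=\sum_d\beta_d/s\le1/s$, we obtain (c). \qed
\end{proof}

\subsection{Bounding the Markup}
\label{sec:integrate}

We apply Lemma~\ref{lem:sort} at the initial history, where $s_\eta=\mu$ and $v_\eta=v$, and we drop the subscript $\eta$. The quantity to control is
\begin{equation}\label{eq:Pi}
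\Pi=M+U(\ell)-\ell X=(M-\ell W)+\ell(W-X)+U(\ell).
\end{equation}
The last two terms are nonnegative, so a sophisticated buyer pays at most $\ell W+\Pi$ in expectation.

\begin{lemma}\label{lem:markup}
Suppose a PBE has shortfall at most $\rho$, and let $r=\rho/\mu$. For every $b\in(0,1)$,
\begin{align}
\Pi+\ell&\le\frac1{\varphi(b)}\Big(\ell+Wy(b)+\frac r\ell\int_b^1\frac{y(q)}{q^2}\,dq\Big),\label{eq:first}\\
\Pi&\le\max\Big\{\frac{\ell+r/b}{\varphi(b)},\ \frac{\ell W}{J(b)}\Big\}.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Define the markup paid by quantile $q$ as
\[
P(q)=m(q)+U(\ell)-\ell x(q)=y(q)x(q)-\big(U(v(q))-U(\ell)\big).
\]
Since $U$ is convex and nondecreasing, $0\le P(q)\le Wy(q)$. For $a<q$, the inequality $U(v(q))\ge v(q)x(a)-m(a)$ rearranges to
\begin{equation}\label{eq:ic}
P(q)-P(a)\le y(q)\big(x(q)-x(a)\big).
\end{equation}
The same inequality with $a$ and $q$ exchanged shows that $P$ is nondecreasing.

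Let $\bar P(q)=\frac1q\int_0^qP$ and $\bar x(q)=\frac1q\int_0^qx$. These functions are bounded, nondecreasing and locally Lipschitz on $(0,1]$. They therefore extend to absolutely continuous functions on $[0,1]$, with $\bar P(0)=0$ and $\bar P(1)=\Pi$. Almost everywhere, $q\bar P'=P-\bar P$ and $q\bar x'=x-\bar x$. Averaging \eqref{eq:ic} over $a\in(0,q)$ gives
\begin{equation}\label{eq:buyer}
\bar P'(q)\le y(q)\,\bar x'(q).
\end{equation}
Dividing Lemma~\ref{lem:sort}(c) by $q$ gives $\bar P+\ell\bar x\ge\ell x-\ell-r/q$, that is,
\begin{equation}\label{eq:seller}
\ell q\,\bar x'(q)\le\bar P(q)+\ell+\frac rq .
\end{equation}
By \eqref{eq:buyer}, markups can grow only as fast as quantities do. By \eqref{eq:seller}, quantities can grow only as fast as the markups already collected allow. Together,
\begin{equation}\label{eq:ode}
\bar P'(q)\le\frac{y(q)}{\ell q}\Big(\bar P(q)+\ell+\frac rq\Big).
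\end{equation}

To prove \eqref{eq:first}, note that \eqref{eq:ode} gives
\[
\Big(\frac{\bar P+\ell}\varphi\Big)'(q)\le\frac{r\,y(q)}{\ell q^2\varphi(q)} .
\]
Integrate over $[b,1]$, and use $\varphi(q)\ge\varphi(b)$ and $\bar P(b)\le Wy(b)$.

To prove \eqref{eq:second}, let $C=\ell+r/b$ and $A=\Pi+C$. By \eqref{eq:ode}, the function $(\bar P+C)/\varphi$ is nonincreasing on $[b,1]$. Hence $\bar P\ge A\varphi-C$ there. If $A\varphi(b)\le C$, then $\Pi\le C/\varphi(b)$ and we are done.

Otherwise $\bar P(b)>0$, so $y(b)>0$. Moreover $\bar P\ge g$ on $[0,1]$, where $g=A\,(\varphi-\varphi(b))^+$. Let $\psi(q)=1/y(\max\{q,b\})$. This function is bounded and nonincreasing, and $\psi y\le1$. Each set $\{\psi>u\}$ is an initial interval, say of length $\lambda(u)$. Since $\bar P(0)=g(0)=0$,
\[
\int_0^1\psi\,(\bar P-g)'\,dq=\int_0^\infty(\bar P-g)(\lambda(u))\,du\ge0 .
\]
Combining this with \eqref{eq:buyer},
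\[
W\ge\int_0^1\bar x'\ge\int_0^1\psi\bar P'\ge\int_0^1\psi g'
=A\int_b^1\frac{\varphi(q)}{\ell q}\,dq=\frac{AJ(b)}\ell .
\]
Thus $\Pi\le A\le\ell W/J(b)$. \qed
\end{proof}

\subsection{Main Results}
\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\mu=1$ and $H<\infty$, and put $K=e^{H/\ell}-1$. For every $T$, $\delta$ and $\mathcal P$, every baseline equilibrium satisfies the following.
\begin{enumerate}
\item The seller's revenue lies in $[\ell W,\ \ell W+\ell K]$.
\item The expected discounted number of rounds without a sale is at most $K$.
\item Every buyer type $v$ has utility at least $(v-\ell)W-vK$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $r=0$ and let $b\to0$ in \eqref{eq:first}. This gives $\Pi\le\ell K$. By Property~\ref{prop:base}, all three terms on the right of \eqref{eq:Pi} are nonnegative, so each is at most $\ell K$. This proves the first two claims. For the third, average $U(v)\ge vx(q)-m(q)$ over $q$:
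\[
U(v)\ge vX-M\ge(v-\ell)X-\Pi\ge(v-\ell)(W-K)-\ell K=(v-\ell)W-vK.
\]
\qed
\end{proof}

In particular, by Proposition~\ref{prop:refine}, every Markov PBE of the undiscounted $T$-round game has revenue $\ell T+O(1)$. The next result shows that the exponential in $K$ is needed.

\begin{proposition}\label{prop:tight}
Let $\mu=1$ and $T=\infty$. Let the value be $1$ with probability $1/(2n)$ and $2$ otherwise, so that $K=2n-1$. As $\delta\to1$, there are baseline equilibria with revenue at least $W+(K-1)/4-o(1)$.
\end{proposition}

\begin{proof}
In Section~\ref{sec:warmup}, take $q_j=(x_j-1)/(2n\Delta_1)$ for $j\le n$. Then $q_1=1/(2n)$, so $P_j=x_j-1$. Also $q_n\to1/2$ as $\delta\to1$. For $1\le j<n$, \eqref{eq:Zstep} gives $Z_j-Z_{j-1}=q_j(\Delta_{j+1}-\Delta_j)\ge0$. Hence $Z_n\ge(1-q_n)(x_n-1)-q_n\Delta_n$. Multiplied by $\delta^nW$, this lower bound tends to $(n-1)/2=(K-1)/4$. For $n\ge2$, the result follows from Lemma~\ref{lem:descend}. For $n=1$, apply that lemma with a single group. \qed
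\end{proof}

We now settle the case of an arbitrary lower tail.

\begin{theorem}\label{thm:exact}
Let $\mu=1$.
\begin{enumerate}
\item If $J(0)=\infty$, every baseline equilibrium has revenue $\ell W+o(W)$ as $W\to\infty$. The error is uniform over $T$, $\delta$, $\mathcal P$ and the equilibrium.
\item If $J(0)<\infty$, there is an $\varepsilon>0$ such that for $T=\infty$ and all $\delta$ close enough to $1$, some baseline equilibrium has revenue at least $(\ell+\varepsilon)W$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first claim, fix $b$. By \eqref{eq:second} with $r=0$, we have $\Pi/W\le\ell/J(b)$ once $W\ge J(b)/\varphi(b)$. Now let $b\to0$.

For the second, suppose $J(0)<\infty$. Then $\varphi(0+)=0$. The function
\[
G(q)=\frac1\ell\int_0^q\frac{\varphi(a)}a\,da
\]
is finite, continuous and strictly increasing, and $\varphi(q)=\int_0^qy\,dG$. Fix $q^*\in(0,1)$ with $y(q^*)\le\ell$. Then $\varphi(a)/a$ is nonincreasing on $(0,q^*]$, because its logarithmic derivative is $(y(a)/\ell-1)/a$.

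We again use Section~\ref{sec:warmup}. Let $n$ be the largest integer with $x_n\le1+G(q^*)$. For $j\le n$, define $q_j$ by $G(q_j)=x_j-1$. Since $y$ is nondecreasing,
\[
P_j=\sum_{i=1}^jy(q_i)\big(G(q_i)-G(q_{i-1})\big)\ge\varphi(q_j).
\]
For $1\le j<n$, it follows that
\[
\ell\Delta_j\le\ell\Delta_{j+1}=\int_{q_j}^{q_{j+1}}\frac{\varphi(a)}a\,da
\le(q_{j+1}-q_j)\frac{P_j}{q_j}.
\]
By \eqref{eq:Zstep}, $Z_0,\dots,Z_{n-1}$ are nonnegative and $Z_n\ge(1-q_n)\varphi(q_n)-\ell\Delta_n$. As $\delta\to1$, we have $x_n\to1+G(q^*)$, $q_n\to q^*$ and $\Delta_n\to0$. So Lemma~\ref{lem:descend} applies for $\delta$ near $1$, and it gives revenue per round at least
\[
\ell+\frac{(1-q^*)\varphi(q^*)}{1+G(q^*)}-o(1).
\]
\qed
\end{proof}

For example, let $F(\ell+u)=e^{c-c/u}$ for $0<u\le1$. Then $y(q)=c/(c+\ln(1/q))$, and
\[
J(0)=\int_0^\infty(1+z/c)^{-c/\ell}\,dz .
\]
This diverges exactly when $c\le\ell$, although $H=\infty$ for every $c>0$.

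\section{Heterogeneous Buyers}
\label{sec:naive}

We now allow $\mu<1$. Property~\ref{prop:base} no longer bounds the shortfall directly, because revenue from naive buyers could hide a loss on sophisticated ones. We rule this out by showing that the seller can secure almost the full value of naive buyers \emph{in addition to} the baseline from sophisticated ones.

\subsection{Revenue Guarantee}

Define the benchmark
\[
B=\mu\ell+(1-\mu)\,\E_{v\sim F^N}[v].
\]
Let $I$ be the least nonnegative integer with $2^{2^I}\ge W$. In this section, $\mathcal P$ may be any set containing the prices $\ell+j(h-\ell)2^{-2^I}$ for $0\le j\le2^{2^I}$. If $F^N$ has finite support, we also assume that $\mathcal P$ contains that support.

\begin{lemma}\label{lem:search}
Let $\rho=2h(I+2)$. Every baseline equilibrium has shortfall at most $\rho$ and revenue at least $BW-\rho$. If $F^N$ has $n$ support points, the same holds with $\rho=nh$.
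\end{lemma}

The seller's deviation is to search for the value as though the buyer were naive, and to return to her equilibrium strategy if he proves not to be. The search involves few rejections whatever the buyer does, so it costs little against a sophisticated buyer. The proof is in Appendix~\ref{app:search}.

\begin{theorem}\label{thm:naive}
Every baseline equilibrium satisfies the following as $W\to\infty$.
\begin{enumerate}
\item If $J(0)=\infty$, then $\Rev=BW+o(W)$.
\item If $F(\ell+u)\ge cu$ for some $c>0$ and all small $u>0$, then $\Rev=BW+O(\log W\log\log W)$.
\item If $F$ and $F^N$ have finite support, then $\Rev=BW+O(1)$.
\end{enumerate}
The error terms are uniform over $\mu\in(0,1]$, $T$, $\delta$, $\mathcal P$ and the equilibrium.
\end{theorem}

\begin{proof}
A naive buyer never pays more than his value. By Lemma~\ref{lem:search} and \eqref{eq:Pi},
\[
BW-\rho\le\Rev\le BW+\mu\Pi,
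\]
where $\rho=O(\log\log W)$. It remains to bound $\mu\Pi$. We multiply the bounds of Lemma~\ref{lem:markup} by $\mu\le1$ and use $\mu r=\rho$.

For the first claim, \eqref{eq:second} gives
\[
\mu\Pi\le\max\Big\{\frac{\ell+\rho/b}{\varphi(b)},\ \frac{\ell W}{J(b)}\Big\}.
\]
Divide by $W$, let $W\to\infty$, and then let $b\to0$.

For the second claim, there is a constant $C$ with $y(q)\le Cq$ for all $q$. Hence $H\le C$. Taking $b=1/W$ in \eqref{eq:first} gives
\[
\mu\Pi\le e^{C/\ell}\Big(\ell+C+\frac{C\rho}\ell\ln W\Big).
\]

For the third claim, $\rho$ is constant and $F(\ell)>0$. Take $b=F(\ell)/2$ in \eqref{eq:first}. Then $y(b)=0$, so the bound does not depend on $W$. \qed
\end{proof}

The two phenomena found in~\cite{ppt25} therefore disappear, to first order, in baseline equilibria with patient players. First, revenue in their two-round game can increase with $\mu$, whereas $B$ is linear and nonincreasing in $\mu$. Second, rare naive buyers do not give the seller a constant fraction of her commitment revenue. Suppose both kinds of buyer are uniform on $[1,h]$, with $h\ge2$. Committing to the price $h/2$ earns at least $hW/4$, while $B\le1+(1-\mu)h/2$. In the patient limit, every baseline equilibrium earns at most a fraction $4/h+2(1-\mu)$ of the commitment revenue.

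\subsection{Discussion: The Role of the Baseline}
\label{sec:discussion}

Some restriction on equilibrium is necessary, by a standard folk-theorem construction (compare~\cite{ilpt17}). Let $\mu=1$, $T=\infty$ and $\delta\ge1/2$. The seller posts the monopoly price forever, and the buyer accepts whenever his value is at least that price. If she ever deviates, play moves to the zero-price equilibrium $\Fix(0)$ of Appendix~\ref{app:descend}. This is a PBE, and it earns the commitment revenue. If $\ell$ were $0$, it would also satisfy Property~\ref{prop:base} trivially, so the assumption $\ell>0$ is necessary too.

In that equilibrium the seller is rewarded at some histories because she is held far below the baseline at others. Our lemmas show, with no refinement at all, that this is the only way to escape the Coase conjecture.

\begin{corollary}\label{cor:all}
Let $\mu=1$ and $J(0)=\infty$. For every $\varepsilon>0$ there is a $\gamma>0$ such that the following holds for all large $W$. Every PBE with revenue at least $(\ell+\varepsilon)W$ has a seller history, in some round $t$, where continuation revenue is less than $\ell W_t-\gamma W$.
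\end{corollary}

\begin{proof}
Choose $b$ with $\ell/J(b)<\varepsilon$, and let $\gamma=\varepsilon b\varphi(b)/2$. If there is no such history, the shortfall is at most $\gamma W$. Then \eqref{eq:second} gives $\Pi<\varepsilon W$ for large $W$, a contradiction. \qed
\end{proof}

We leave two questions. The first is whether baseline equilibria always exist when the seller chooses from a continuum of prices. The second is whether the thin-tail failure in Theorem~\ref{thm:exact}, which we construct with an infinite horizon, also occurs with a finite one.

\begin{thebibliography}{99}

\bibitem{ae12} A. Atakan and M. Ekmekci. Reputation in long-run relationships. \emph{Review of Economic Studies} 79, 2012.

\bibitem{ah86} R. Aumann and S. Hart. Bi-convexity and bi-martingales. \emph{Israel Journal of Mathematics} 54, 1986.

\bibitem{ad89} L. Ausubel and R. Deneckere. Reputation in bargaining and durable goods monopoly. \emph{Econometrica} 57, 1989.

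\bibitem{by21} M. Banchio and F. Yang. Dynamic pricing with limited commitment. arXiv:2102.07742, 2021.

\bibitem{coase} R. Coase. Durability and monopoly. \emph{Journal of Law and Economics} 15, 1972.

\bibitem{dps19} N. Devanur, Y. Peres, and B. Sivan. Perfect Bayesian equilibria in repeated sales. \emph{Games and Economic Behavior} 118, 2019. Preliminary version in SODA 2015.

\bibitem{flt85} D. Fudenberg, D. Levine, and J. Tirole. Infinite-horizon models of bargaining with one-sided incomplete information. In \emph{Game-Theoretic Models of Bargaining}, Cambridge University Press, 1985.

\bibitem{gm20} D. Gerardi and L. Maestri. Dynamic contracting with limited commitment and the ratchet effect. \emph{Theoretical Economics} 15, 2020.

\bibitem{gsw86} F. Gul, H. Sonnenschein, and R. Wilson. Foundations of dynamic monopoly and the Coase conjecture. \emph{Journal of Economic Theory} 39, 1986.

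\bibitem{ht88} O. Hart and J. Tirole. Contract renegotiation and Coasian dynamics. \emph{Review of Economic Studies} 55, 1988.

\bibitem{ilpt17} N. Immorlica, B. Lucier, E. Pountourakis, and S. Taggart. Repeated sales with multiple strategic buyers. In \emph{ACM Conference on Economics and Computation}, 2017.

\bibitem{kl03} R. Kleinberg and T. Leighton. The value of knowing a demand curve: Bounds on regret for online posted-price auctions. In \emph{FOCS}, 2003.

\bibitem{kw82} D. Kreps and R. Wilson. Sequential equilibria. \emph{Econometrica} 50, 1982.

\bibitem{lt88} J.-J. Laffont and J. Tirole. The dynamics of incentive contracts. \emph{Econometrica} 56, 1988.

\bibitem{lmsz19} Q. Liu, K. Mierendorff, X. Shi, and W. Zhong. Auctions with limited commitment. \emph{American Economic Review} 109, 2019.

\bibitem{ppt25} R. Patel, E. Pountourakis, and S. Taggart. Repeated sales with heterogeneous buyer sophistication. arXiv:2510.13088, 2025.

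\bibitem{s93} K. Schmidt. Commitment through incomplete information in a simple repeated bargaining game. \emph{Journal of Economic Theory} 60, 1993.

\bibitem{w26} M. Whitmeyer. More goods means more commitment. arXiv:2610.18581, 2026.

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:refine}}
\label{app:refine}

For a belief $\pi$, let $\underline v(\pi)\ge\ell$ be the smallest value in its support. We use the usual argument about the lowest type.

\begin{lemma}\label{lem:accept}
Suppose prices are undominated at all seller histories after round $t$. Then at a round-$t$ history with belief $\pi$, every price $p<\underline v(\pi)$ is accepted with probability one.
\end{lemma}

\begin{proof}
Suppose $p$ is rejected with positive probability. Let $\pi'$ be the posterior after rejection, and let $u=\underline v(\pi')\ge\underline v(\pi)>p$. Naive buyers accept $p$, so $\pi'$ is carried by sophisticated buyers.

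Follow equilibrium play after the rejection, with the type drawn from $\pi'$. Almost surely, every later decision has positive probability under the belief held when it is made. So every later belief is supported on $[u,h]$, and every later price is at least $u$. Hence $\pi'$-almost every type $v$ gets at most $(v-u)W_{t+1}$ by rejecting. Accepting gives him at least $w_t(u-p)>0$. The types close enough to $u$ have positive $\pi'$-probability and strictly prefer to accept, a contradiction. \qed
\end{proof}

Suppose prices are undominated at all histories, and let $0<\epsilon<\ell$. By Lemma~\ref{lem:accept}, a seller who posts $\ell-\epsilon$ from round $t$ on earns $(\ell-\epsilon)W_t$. Letting $\epsilon\to0$ gives Property~\ref{prop:base}.

Now take a Markov PBE with $T<\infty$. We argue by backward induction, assuming that prices are undominated after round $t$. At a round-$t$ history with belief $\pi$, every price $p<\underline v(\pi)$ is accepted with probability one and leaves the belief at $\pi$. By the Markov property, all such prices lead to the same continuation revenue. Each is therefore strictly worse than a slightly higher one, and the seller does not use it. So prices are undominated in round $t$ as well. \qed

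\section{Proof of Theorem~\ref{thm:exists}}
\label{app:exists}

Consider the auxiliary game in which every price $p\le\ell$ is accepted automatically. A PBE of this game extends to the original one. The buyer accepts such prices, and if he rejects one, beliefs and play continue as though he had accepted. Accepting is optimal because $v\ge\ell\ge p$. The seller can post $\ell$ forever, so Property~\ref{prop:base} holds. It remains to find a PBE of the auxiliary game.

\paragraph{Finite approximations.}
Group the naive values by the set of prices they accept, and discard groups of probability zero. The type space is now the disjoint union of the support of $F$ and a finite set, so it is compact. Choose finitely supported distributions $F_n$ on the support of $F$ that converge weakly to $F$. The auxiliary game with distribution $F_n$ and $\min\{T,n\}$ rounds is finite and has perfect recall. Every such game has a sequential equilibrium~\cite{kw82}, and that is a PBE in our sense.

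In this equilibrium, let $\sigma_n(\eta)$ be the seller's mixed price at $\eta$. Let $\gamma_n(\eta,p)$ be the joint law of the buyer's type and decision under her belief. There are countably many pairs $(\eta,p)$, so along a subsequence all these laws converge weakly. Call the limits $\sigma(\eta)$ and $\gamma(\eta,p)$. The type marginal of $\gamma(\eta,p)$ does not depend on $p$, and we take it as the belief at $\eta$. At the initial history it is the prior.

\paragraph{Beliefs.}
Suppose decision $d$ has positive probability under $\gamma(\eta,p)$. Then the conditional laws of the type given $d$ converge as well. Hence the limit beliefs obey Bayes' rule.

\paragraph{Buyer's incentives.}
At each history, the buyer's best-response utility against $\sigma_n$ converges to his best-response utility against $\sigma$, uniformly in $v\in[\ell,h]$. This is because $\mathcal P$ is finite and the weights $w_t$ are summable.

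Fix $(\eta,p)$. Let $g_n(v,d)\ge0$ be the loss to sophisticated type $v$ from choosing $d$ instead of an optimal decision against $\sigma_n$. Define $g$ in the same way for $\sigma$. These functions are continuous, and $g_n\to g$ uniformly. Since $g_n$ has integral zero under $\gamma_n(\eta,p)$, so does $g$ under $\gamma(\eta,p)$.

Let the buyer's strategy be the conditional law of the decision given the type under $\gamma(\eta,p)$. Change it on a null set so that every sophisticated type uses only decisions with $g=0$. A strategy that does this at every history is a best response, because $W<\infty$. The naive groups are isolated points of the type space, so they keep their prescribed decisions.

\paragraph{Seller's incentives.}
By Bayes' rule, the seller's revenue from any continuation strategy depends only on the acceptance probabilities at the histories $(\eta,p)$. These converge, and so do the probabilities in $\sigma_n$. Since the weights are summable, the inequality saying that $\sigma_n$ does at least as well as a given deviation passes to the limit. \qed

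\section{Proof of Lemma~\ref{lem:descend}}
\label{app:descend}

We describe the strategies by states. Since payoffs are discounted, it suffices to check one-round deviations. In this appendix, payoffs are in current-round units.

\paragraph{The state $\Fix(c)$.}
This is the no-learning equilibrium~\cite{dps19,ilpt17}, run at a price $c\in[0,h]$ with a belief supported on $[c,h]$. The seller posts $c$. The buyer responds to a price $p$ as follows.
\begin{itemize}
\item If $p\le c$, he accepts exactly when $v\ge p$. The state and belief do not change, whatever he does.
\item If $p>c$, he rejects, and the state and belief do not change. An acceptance moves the belief to a point mass at $h$ and the state to $\Fix(h)$.
\end{itemize}
The seller cannot earn more than $c$ in any round, so posting $c$ is optimal. The response to $p\le c$ is optimal because it does not affect the future. Now let $p>c$. Accepting yields $v-p$ and nothing afterwards. This is negative if $v<c$. If $v\ge c$, rejecting yields $\frac\delta{1-\delta}(v-c)\ge v-c>v-p$.

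\paragraph{The state $\Desc(j)$.}
Let $\Desc(0)=\Fix(\ell)$. In $\Desc(j)$, the belief is the law of $v(Q)$ for $Q$ uniform on $(0,q_{j+1})$. For $j\ge1$, the seller posts $c_j$. Types above $v(q_j)$ accept and types below it reject. Type $v(q_j)$ mixes so that those who accept are distributed as group $j$.

Acceptance leads to $\Fix(c_j)$ and rejection leads to $\Desc(j-1)$, with beliefs given by Bayes' rule. The first move is legitimate because
\[
\ell x_j\le m_j=\ell+\sum_{i=1}^jv(q_i)\Delta_i\le v(q_j)x_j,
\]
so that $\ell\le c_j\le v(q_j)$. If the seller posts any other price, the state becomes $\Fix(\ell)$ before the buyer responds. Play starts in $\Desc(n)$.

\paragraph{Buyer's incentives.}
In $\Desc(j)$, consider a buyer who waits for $c_i$ and then buys forever. He gets $\delta^j(vx_i-m_i)W$. The difference between options $i$ and $i-1$ is $\delta^j(v-v(q_i))\Delta_iW$. If $v\ge v(q_j)$, all these differences are nonnegative, so accepting now is optimal. If $c_j\le v\le v(q_j)$, option $j-1$ is at least as good as option $j$, so rejecting is optimal. If $v<c_j$, accepting gives negative utility.

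\paragraph{Seller's incentives.}
By \eqref{eq:Z}, her continuation revenue in $\Desc(j)$ is
\[
\frac W{q_{j+1}}\sum_{i=0}^j(q_{i+1}-q_i)\,\delta^{j-i}c_i
=\Big(\ell+\frac{\delta^jZ_j}{q_{j+1}}\Big)W\ \ge\ \ell W .
\]
A deviation earns at most $\ell W$. Every state $\Fix(c)$ that can be reached has $c\ge\ell$, so Property~\ref{prop:base} holds at all histories. Taking $j=n$ gives the stated revenue. \qed

\section{Proof of Lemma~\ref{lem:search}}
\label{app:search}

Fix a round-$t$ seller history $\eta$. We analyze a deviation built on the search of~\cite{kl03}. Let $d_{-1}=h-\ell$, and let $d_i=(h-\ell)2^{-2^i}$ for $0\le i\le I$. The seller keeps a lower estimate $a$, initially $\ell$.
\begin{enumerate}
\item In phase $i=0,\dots,I$, she offers $a+d_i,\ a+2d_i,\ \dots,\ a+d_{i-1}-d_i$ in order, and stops at the first rejection. At the end of the phase she sets $a$ to the last price accepted in it, if there is one.
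\item She then posts $a$ until it is rejected.
\item After that rejection, she returns to her equilibrium strategy.
\end{enumerate}

\paragraph{Naive buyers.}
A naive buyer has $v\in[a,a+d_{i-1}]$ at the start of phase $i$. He accepts at most $d_{i-1}/d_i-1$ offers in that phase, each within $d_{i-1}$ of $v$. Compared with selling at $v$, these offers lose at most $h-\ell$ in total. (Phase $0$ has one offer, and $d_{i-1}^2/d_i=h-\ell$ for $i\ge1$.) A rejection loses at most $h$.

In step 2 he always accepts, and the loss is at most $d_IW\le h$. All weights are at most $1$, so he pays at least
\[
vW_t-2h(I+1)-h\ge vW_t-\rho .
\]

\paragraph{Sophisticated buyers.}
Before step 3, every price is at least $\ell$ and at most $I+2$ offers are rejected. Only a sophisticated buyer reaches step 3. If he does so in round $t'$, Property~\ref{prop:base} gives the seller at least $\ell W_{t'}$ in expectation from then on. So a sophisticated buyer pays at least $\ell W_t-\ell(I+2)\ge\ell W_t-\rho$ in expectation.

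\paragraph{Conclusion.}
Let $\nu$ be the mean value of a naive buyer under the belief at $\eta$, or $0$ if there are none. The seller's equilibrium continuation revenue is at least that of the deviation, which is at least
\[
\big(s_\eta\ell+(1-s_\eta)\nu\big)W_t-\rho .
\]
At the initial history, this is $BW-\rho$. On the other hand, her equilibrium continuation revenue is at most $s_\eta M_\eta+(1-s_\eta)\nu W_t$. Subtracting gives $s_\eta(M_\eta-\ell W_t)\ge-\rho$.

If $F^N$ has $n$ support points, the seller instead starts at the highest one and moves to the next one down after each rejection. She returns to her equilibrium strategy if the lowest is rejected. There are at most $n$ rejections before this happens, and a naive buyer pays exactly his value whenever he accepts. The same argument applies with $\rho=nh$. \qed

\end{document}
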